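\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\title{Hecke algebras of nonpositively curved orbifolds are Calabi--Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In this paper we prove that Hecke algebras of compact orbifolds of
nonpositive curvature satisfy Poincar\'e duality. Let $\Gamma$ be a discrete
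cocompact group of orientation preserving isometries of a complete simply
connected manifold $X$ of nonpositive curvature and dimension $d$. Let
$X^\circ$ be the set of points with trivial stabilizer. The group algebra of
$\Gamma$ is the quotient of the group algebra of $\pi_1(X^\circ/\Gamma)$ by
relations $T^e=1$, where $T$ runs over the loops around the strata of
codimension 2. Replacing each $T^e-1$ by a polynomial of degree $e$ gives the
Hecke algebra $H$. Examples include Cherednik's double affine Hecke algebras,
their generalizations from \cite{EOR,EGO}, Hecke algebras of complex
crystallographic groups and of compact ball quotients, and the deformations
$A_+(M)$ of Etingof and Rains \cite{ER1,ER2} for Coxeter groups of compact
Euclidean and hyperbolic polytopes.

The homological algebra of $\mathbb C[\Gamma]$ is governed by $X$. The chain
complex of $X$ gives a resolution of length $d$, and Poincar\'e duality says
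that $\mathbb C[\Gamma]$ is a Calabi--Yau algebra. Both facts pass to formal
deformations by standard arguments. It is far less evident that they hold at a
given numerical value of the parameters. The algebra $H$ has no natural action
on the chains of $X$ and no natural coproduct, and it is infinite dimensional.

We show that flatness is the only condition needed. Each point $p\in X$ has a
finite dimensional Hecke algebra $H_p$, which deforms the group algebra of its
stabilizer. Our main result, Theorem \ref{main}, applies to every flat value of
the parameters over every field. It gives a bimodule resolution of $H$ of
length $d$, with one summand $H\otimes_{H_p}H$ for each simplex of $X/\Gamma$,
and it shows that
$$
\mathrm{R}\Hom_{H\otimes H^{\rm op}}(H,H\otimes H)\cong H[-d].
$$
For complex orbifolds all values of the parameters are flat, so there the
theorem is unconditional.

It follows that $H$ has finite injective dimension, and that it is Calabi--Yau
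of dimension $d$ as soon as the algebras $H_p$ are split semisimple. In
particular, this holds for the double affine Hecke algebras of all root
systems and for the generalized ones of all ranks, for every $q$, under an
explicit condition on the remaining parameters. We also identify the Ext groups
between finite dimensional $H$-modules with intersection cohomology groups of
$X/\Gamma$, which gives a hard Lefschetz theorem for them.

The proof is a Morse theory for $H$-modules. We filter the regular module by
the length of paths, and study the result as a sheaf on
$(X/\Gamma)\times\mathbb R$. The main point (Proposition \ref{key}) is that a
singular point of the orbifold is never a critical point of this sheaf. On
$X/\Gamma$ the only critical point is then the base point, and this gives the
resolution. On a small sphere normal to a stratum there are two critical
points, and this gives the duality.

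Our starting point is \cite{ER1}, where $H$-modules are treated as
constructible sheaves and formal flatness is deduced from the contractibility
of a cell complex. We use Etingof's formal flatness theorem for complex
orbifolds \cite{E1}. The Calabi--Yau property of group algebras of closed
aspherical manifolds is due to Kontsevich, see \cite{G}. The closest results
for deformed algebras that we know of are the resolutions of Opdam and
Solleveld for affine Hecke algebras \cite{OS}, the theorem of Kaplan and
Schedler that multiplicative preprojective algebras of quivers containing a
cycle are 2-Calabi--Yau \cite{KaS}, and the descriptions of double affine Hecke
algebras at $q=1$ in type $A$ \cite{O} and in rank one \cite{EOR}.

The preparatory Section \ref{span} combines Birkhoff's curve shortening with
the Hecke relations. Morse theory of paths was brought into the study of Hecke
algebras by Honda, Krutowski, Tian and Yuan \cite{HKTY1,HKTY2}. Our filtrations
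are modeled on Deligne's Stokes filtrations, and the use of an extra real
variable follows Tamarkin. For complex reflection groups, the dimension and the
Frobenius property of $H_p$ are known (see \cite{E2,CCPP}); we do not use those
results.

\section{Definition of the algebras $H$, $H_p$}

\subsection{Orbifolds of nonpositive curvature}
Let $X$ be a complete simply connected Riemannian manifold of dimension
$d\ge2$ and nonpositive sectional curvature. Two points $x,y$ are joined by a
unique geodesic $[x,y]$, whose length we write as $|xy|$. Balls are convex.

Let $\Gamma$ be a discrete group of orientation preserving isometries of $X$.
In this section it need not be cocompact. The fixed set of a nontrivial finite
subgroup is a nonempty connected totally geodesic submanifold of codimension at
least 2. A point is \emph{regular} if its stabilizer $\Gamma_p$ is trivial, and
\emph{singular} otherwise. A superscript $\circ$ denotes the regular part of a
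set. Put $Y=X/\Gamma$, and let $j:Y^\circ\to Y$ be the inclusion. The manifold
$Y^\circ$ is connected and oriented.

A \emph{chart} at $p$ is an open ball $U$ centered at $p$ such that
$gU\cap U=\emptyset$ for $g\notin\Gamma_p$. A \emph{wall} is a connected
component of the set of points $p$ for which $X^{\Gamma_p}$ has codimension 2.
Along a wall the stabilizer is a cyclic group of rotations, of some order $e$.
A coorientation of the wall defines a \emph{meridian} $T$, the loop in
$Y^\circ$ which turns around the wall through the angle $2\pi/e$.

\subsection{Hecke algebras}
Let $k$ be a commutative ring. A \emph{parameter} assigns to each cooriented
wall, in a $\Gamma$-invariant way, a monic polynomial $\chi\in k[T]$ of degree
$e$ with invertible constant term. Reversing the coorientation must replace
$\chi$ by its monic reciprocal.

For $x,y\in X^\circ$ let $\cH(x,y)$ be the $k$-module spanned by the homotopy
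classes of paths in $Y^\circ$ between the images of $x$ and $y$, modulo the
ideal generated by the elements $\chi(T)$. We represent these paths by
rectifiable paths in $X^\circ$ from $x$ to $\Gamma y$, and compose them from
left to right. This defines a category $\cH$, and the \emph{Hecke algebra} is
$H=\cH(x,x)$. Modules are right modules. An $H$-module is the same as a local
system on $Y^\circ$ on which $\chi(T)=0$ for all meridians.

A chart $U$ at $p$ is $\Gamma_p$-equivariantly diffeomorphic to $X$ by a radial
map. So a parameter for $\Gamma$ induces one for $\Gamma_p$. We denote the
resulting Hecke algebra by $H_p$. It is a quotient of
$k[\pi_1(U^\circ/\Gamma_p)]$, and it maps to $H$.

\subsection{Spanning sets for $H$}\label{span}
A pair $(x,y)$ is \emph{generic} if $[x,gy]\subset X^\circ$ for all
$g\in\Gamma$. For fixed $x\in X^\circ$ this holds for almost all $y$.

\begin{theorem}\label{spa}
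If $(x,y)$ is generic, then every path from $x$ to $\Gamma y$ is equal in
$\cH(x,y)$ to a linear combination of geodesics $[x,gy]$ which are no longer
than the path.
\end{theorem}

This follows from the next two lemmas. We say that \emph{geodesics span} for a
group if they span $\cH(x,y)$ for all of its generic pairs.

\begin{lemma}\label{short}
Let $(x,y)$ be generic. Suppose that geodesics span for $\Gamma_p$ whenever
$|xp|+\operatorname{dist}(p,\Gamma y)\le L$. Then Theorem \ref{spa} holds for
paths of length at most $L$.
\end{lemma}

\begin{proof}
Suppose not, and let $L_0$ be the infimum of the lengths of counterexamples.
Choose counterexamples $\gamma_i:[0,1]\to X^\circ$ of constant speed
$L_i\to L_0$. Passing to a subsequence, we may assume that they have the same
endpoint and converge uniformly to an $L_0$-Lipschitz path $\gamma$.

Take $s\in(0,1)$, and let $\delta>0$ be so small that
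$\gamma([s-\delta,s+\delta])$ lies in a chart at $p=\gamma(s)$. Put
$a=\gamma(s-\delta)$, $b=\gamma(s+\delta)$. For $w\in\Gamma_p$ we have
$|a\,wb|\le|ap|+|pb|\le2\delta L_0$.

Suppose that $|a\,wb|<2\delta L_0$ for all $w\in\Gamma_p$. After a slight move
of its endpoint, the part of $\gamma_i$ over $[s-\delta,s+\delta]$ is a
combination of geodesics for $\Gamma_p$. Their lengths tend to the numbers
$|a\,wb|$. So for large $i$ the path $\gamma_i$ is a combination of paths
shorter than $L_0$. These are not counterexamples, so neither is $\gamma_i$, a
contradiction.

Hence for all $s$ and all small $\delta$ we have $|a\,wb|=2\delta L_0$ for some
$w\in\Gamma_p$. This means that $\gamma$ is a geodesic of speed $L_0$ on each
side of $s$, and becomes smooth at $s$ when $w$ is applied to its second part.
Corners are thus isolated and occur only at singular points. There are finitely
many of them, since the endpoints are regular. Unfolding them in turn, we get a
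geodesic from $x$ to $\Gamma y$. It lies in $X^\circ$, so there were no
corners. Therefore $\gamma$ is a geodesic of length $L_0\le L_i$ in $X^\circ$,
and $\gamma_i$ is homotopic to it for large $i$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{fin}
If $\Gamma$ is finite then geodesics span. In particular, $H_p$ is always
spanned by $|\Gamma_p|$ elements.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$, the case $\Gamma=1$ being clear. Fix
$x\in X^\circ$, and put $F=X^\Gamma$ and
$$
\lambda(z)=\min_{q\in F}(|xq|+|qz|).
$$
The function $\lambda$ is continuous and invariant. We have
$|x\,gz|\le\lambda(z)$, with equality exactly when $gz$ lies in the shadow
$\Sigma=\{z:[x,z]\cap F\ne\emptyset\}$. For generic $(x,z)$ let
$S(z)\subset\cH(x,z)$ be the span of the geodesics. Points outside $F$ have
smaller stabilizers, so Lemma \ref{short} applies to all paths shorter than
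$\lambda(z)$.

It suffices to show that $S(z)$ is preserved by transport along paths. Indeed,
it is then a submodule containing an invertible morphism. Near a regular point
outside $\Gamma\Sigma$ this is clear, because a geodesic followed by a very
short path is shorter than $\lambda$. If $\operatorname{codim}F\ge3$ then
$\Gamma\Sigma$ has codimension at least 2, paths can avoid it, and we are done.

Let $\operatorname{codim}F=2$, so that $\Gamma$ is cyclic of order $e$. It
remains to consider a transversal crossing of the hypersurface
$\Sigma\setminus F$ at a point $z$. Let $[x,z]$ meet $F$ at $q$. For $g\ne1$
the broken path $x,q,gz$ has length $\lambda(z)$ and a corner at $q$, so
$|x\,gz|<\lambda(z)$. Thus only the geodesic $[x,z]$ changes its class.

Let $\sigma_i$, $0\le i\le e$, be the path which follows $[x,q]$ almost to $q$,
turns around $F$ through the angle $-\pi+2\pi i/e$, and continues along the
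corresponding translate of $[q,z]$. Then $\sigma_0,\sigma_e$ are the classes of
the geodesic on the two sides of $\Sigma$. For $0<i<e$ the angle is less than
$\pi$ in absolute value, so cutting the corner is a homotopy which makes
$\sigma_i$ shorter than $\lambda(z)$. By Lemma \ref{short}, these $\sigma_i$
lie in the span of the other geodesics. The relation $\chi(T)=0$ is a linear
relation among $\sigma_0,\dots,\sigma_e$ with invertible first and last
coefficients. So $S$ is the same on both sides.
\end{proof}

\section{Flat parameters}

From now on $\Gamma$ is cocompact and $k$ is a field.

\subsection{Definition of a flat parameter}

\begin{definition}
A parameter is \emph{flat} if for every generic pair $(x,y)$ the geodesics
$[x,gy]$, $g\in\Gamma$, are linearly independent in $\cH(x,y)$.
\end{definition}

By Theorem \ref{spa} they then form a basis.

\subsection{Which parameters are flat?}\label{which}

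\begin{proposition}\label{cx}
If $X$ is a complex manifold and $\Gamma$ acts holomorphically, then every
parameter is flat.
\end{proposition}

\begin{proof}
Let $R$ be the ring generated over $\mathbb Z$ by the coefficients of universal
polynomials $\chi$, one for each orbit of walls with the complex coorientation,
and by the inverses of their constant terms. Embed $R$ in $\mathbb C[[\tau]]$
by setting $\chi=\prod_{l=1}^e(T-\exp(2\pi{\rm i}l/e+\tau_l))$, with
independent variables $\tau_l$ for each orbit. Etingof's theorem
\cite[Section 3]{E1} states that if $\pi_2(X)\otimes\mathbb Q=0$, then the
completed Hecke algebra over $\mathbb C[[\tau]]$ is a topologically free
deformation of the group algebra of the orbifold fundamental group. Here that
group is $\Gamma$. The geodesics reduce to a basis at $\tau=0$, so they are
linearly independent over $R$. By Theorem \ref{spa} they form a basis over $R$,
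and hence after any specialization.
\end{proof}

Next let $W$ be generated by the reflections in the facets of a compact
Euclidean or hyperbolic Coxeter polytope, with Coxeter matrix $M$, and let
$\Gamma=W_+$ be its even subgroup. Then $Y^\circ$ retracts to a graph with two
vertices and one edge for each facet. The meridians are the generators $a_{ij}$
of \cite{ER1} with $m_{ij}<\infty$, and $H$ is a specialization of $A_+(M)$. A
geodesic in $X^\circ$ between the interiors of two chambers crosses each
reflection hyperplane at most once. So it is an element $T_w$ of \cite{ER1},
with $w$ a reduced word.

By the proof of \cite[Theorem 2.3]{ER1}, a change of reduced words is
triangular with invertible diagonal. For a suitable choice of the words, right
multiplication by a simple reflection exchanges the even and odd elements
$T_w$. Hence flatness in our sense is the linear independence of the $T_w$
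studied in \cite{ER1,ER2}. It always holds for $d=2$. In general it defines the
flatness locus, which is computed in \cite{ER2}.

\subsection{The length filtration for flat parameters}\label{filt}
Fix a flat parameter and a point $x\in X^\circ$. Let $\cP$ be the local system
with fibers $\cH(x,z)$; it is the regular module. Call $z$ generic if $(x,z)$
is generic. Put $\rho_g(z)=|x\,gz|$, and for generic $z$ let $s_g(z)$ be the
class of $[x,gz]$.

The \emph{degree} of $f\in\cH(x,z)$ is the infimum of the numbers $L$ such that
$f$ is a combination of paths of length at most $L$. Transport along a path of
length $\delta$ changes the degree by at most $\delta$. At a generic point, by
Theorem \ref{spa} and flatness,
$$
\deg\sum c_gs_g(z)=\max\{\rho_g(z):c_g\ne0\}.
$$

Let $p\in X$. Call $t$ a \emph{gap} at $p$ if $t\ne\rho_g(p)$ for all $g$. On a
small chart $U$ at $p$ no $\rho_g$ then takes the value $t$. So the elements of
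degree at most $t$ form a local subsystem of $\cP$ on $U^\circ/\Gamma_p$, that
is, an $H_p$-submodule $\cP_{\le t}(p)$. For arbitrary $t$ we define
$\cP_{\le t}(p)$ and $\cP_{<t}(p)$ by using a gap just above or just below $t$.

\begin{lemma}\label{layer}
Let $G=\Gamma_p$ and $L\in\mathbb R$. On a small chart $U$ at $p$, the local
system $\cP_{\le L}(p)/\cP_{<L}(p)$ is a direct sum of local subsystems $Q$,
one for each coset $gG$ with $\rho_g(p)=L$. At every generic $z\in U$ the
summand $Q$ has the basis $s_{gw}(z)$, $w\in G$. It is a free $H_p$-module of
rank one, generated by any one of these vectors.
\end{lemma}

\begin{proof}
The case $L=0$ is clear. Otherwise let $\gamma=[g^{-1}x,p]$, and regard
$s_{gw}(z)$ as the geodesic from $g^{-1}x$ to $wz$. Since $\gamma$ starts at a
regular point, it contains only finitely many singular points. Choose a regular
point $a\ne p$ on $\gamma$ such that $[a,p]$ lies in a chart at $p$. Cut
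$[g^{-1}x,a]$ at regular points into pieces of two kinds: those lying in
$X^\circ$, and short pieces $[b,b']$ in a chart at their singular midpoint $p'$.

Geodesics close to a piece of the first kind are homotopic, once their
endpoints are joined by short paths. For a piece of the second kind we have
$|b\,wb'|<|bb'|$ for $1\ne w\in\Gamma_{p'}$. Indeed, equality would mean that
$w$ fixes $\gamma$, and hence $g^{-1}x$. Apply Lemma \ref{fin} to generic pairs
near $(b,b')$. It shows that any geodesic in $X^\circ$ close to $[b,b']$ is a
multiple of any other, modulo paths shorter than $|bb'|$ by a fixed amount.

Fix a geodesic in $X^\circ$ from $g^{-1}x$ to a point very close to $a$, and
let $s$ be its class. Multiplying the relations for the pieces, we find $c>0$
with the following property. For generic $z$ close to $p$ and $w\in G$, the
element $s_{gw}(z)$ is a multiple of $s$ times a path in the chart, modulo
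paths of length at most $L-c$. Such paths lie in $\cP_{<L}(p)$.

So the $s_{gw}(z)$ lie in the $H_p$-submodule $Q$ of $\cP/\cP_{<L}(p)$
generated by $s$. They are linearly independent there, and
$\dim H_p\le|G|$ by Lemma \ref{fin}. Hence they form a basis of $Q$, and $Q$ is
free of rank one. Each of them is a nonzero multiple of $s$ times an invertible
morphism, so it generates $Q$. Finally, the bases for the different cosets
together form a basis of $\cP_{\le L}(p)/\cP_{<L}(p)$.
\end{proof}

We call the modules $Q$ the \emph{layers} at $p$, and give them the filtrations
induced from $\cP$. The direct sum decomposition respects the filtrations at
generic points of $U$. It therefore does so at all points of $U$, since the
filtration at any point is read off at nearby generic points.

\begin{corollary}\label{free}
(i) We have $\dim H_p=|\Gamma_p|$. The modules $\cP$, $\cP_{\le t}(p)$ and
$\cP/\cP_{\le t}(p)$ are free over $H_p$. The algebra $H$ contains $H_p$ and is
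free over it on both sides.

(ii) Let $z$ be regular, and consider a bounded range of degrees. For a generic
point $z_1$ close to $z$, the flat sections $s_g(z_1)$ split the filtration on
a neighborhood of $z$, and $s_g(z_1)$ has degree $\rho_g$ there.
\end{corollary}

\begin{proof}
Part (i) for right modules is immediate from the lemma. Reversing all paths
gives the statement for left modules, as the reciprocal parameter is also flat.
For (ii), apply the lemma at $z$. It says that for generic $z'$ near $z$, the
vector $s_g(z')$ is a nonzero multiple of $s_g(z_1)$ modulo elements of
strictly smaller degree. The claim at other points follows by continuity of the
degree.
\end{proof}

\section{The Calabi--Yau property}

\subsection{The main result}
Choose a finite triangulation of $Y$ compatible with the stratification by
stabilizers \cite{I}. For a simplex $\sigma$ let $\St\sigma$ be its open star,
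and let $H_\sigma$ be the algebra $H_p$ for $p$ over the interior of $\sigma$.
Let $\cE$ be the local system of $H$-bimodules on $Y^\circ$ with fibers
$\cH(x,z)\otimes_k\cH(z,x)$, and put
$$
C_\sigma=H_0(\St\sigma\cap Y^\circ,\cE)\cong H\otimes_{H_\sigma}H.
$$
If $\tau$ is a face of $\sigma$ then $\St\sigma\subset\St\tau$, which gives a
map $C_\sigma\to C_\tau$. With the usual signs we get a complex of bimodules
$C_i=\bigoplus_{\dim\sigma=i}C_\sigma$. Composition of paths gives an
augmentation $C_0\to H$. Write $H^e=H\otimes H^{\rm op}$.

\begin{theorem}\label{main}
Let $H$ be the Hecke algebra of $X/\Gamma$ at a flat parameter. Then:

(i) the algebras $H_p$ are Frobenius;

(ii) the complex $0\to C_d\to\dots\to C_0\to H\to0$ is exact;

(iii) $\Ext^i_{H^e}(H,H^e)=0$ for $i\ne d$, and $\Ext^d_{H^e}(H,H^e)\cong H$ as
a bimodule.

\noindent For a complex orbifold these statements hold for all parameters.
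\end{theorem}

The last sentence follows from Proposition \ref{cx}. The rest is proved in the
next two subsections.

\subsection{Morse theory for $H$-modules}\label{morse}
Let $N$ be an $H$-module. The sheaf $\cF=j_*\mathcal Hom(\cP,N)$ on $Y$ has
stalks $\Hom_{H_p}(\cP,N)$. Pull it back to $Y\times\mathbb R$. The germs at
$(p,t)$ which vanish on $\cP_{\le t}(p)$ form a subsheaf, because
$\cP_{\le t'}(z)\subset\cP_{\le t}(p)$ for $(z,t')$ near $(p,t)$. Let $\cG$ be
the quotient. By Corollary \ref{free}(i),
$$
\cG_{(p,t)}=\Hom_{H_p}(\cP_{\le t}(p),N).
$$
We write $\cG_t$ for its restriction to $Y\times\{t\}$.

Over a chart at $p$ this definition makes sense for any $H_p$-module $N$. It
also makes sense with a layer $Q$ in place of $\cP$, and we denote the
resulting sheaf by $\cG(Q)$. Choose gaps $t_0<L<t_1$ close to $L$. Over a small
chart and for $t_0<t<t_1$, there is an exact sequence
\begin{equation}\label{seq}
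0\to\bigoplus_Q\cG(Q)\to\cG\to j_*\mathcal Hom(\cP_{<L}(p),N)\to0,
\end{equation}
where $Q$ runs over the layers at $p$ of level $L$. The last term does not
depend on $t$. Near all other values of $t$, neither does $\cG(Q)$.

Let $\mathcal K$ be the restriction of one of these sheaves to
$Z\times\mathbb R$, for a subspace $Z$ of $Y$. Put
$$
\mu_{z,L}\mathcal K=(\RG_{\{t\ge L\}}\mathcal K)_{(z,L)},
$$
and call $(z,L)$ \emph{critical} if this complex is nonzero. A sheaf which does
not depend on $t$ has no critical points.

Suppose that $Z$ is compact, and put $A_t=\RG(Z,\mathcal K_t)$. On each line
$\{z\}\times\mathbb R$ the sheaf $\mathcal K$ is a locally finite sum of
constant sheaves on rays $[a,\infty)$, with $a$ bounded below. So proper base
change gives $A_t=\RG(Z\times(-\infty,t],\mathcal K)$, and there are
restriction maps $A_b\to A_a$ for $a<b$. The noncharacteristic deformation
lemma \cite[Proposition 2.7.2]{KS}, applied to the open sets
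$Z\times(-\infty,t)$, gives the following.

\smallskip
\noindent(M) \emph{If $Z\times(a,b]$ contains no critical point, then
$A_b\to A_a$ is an isomorphism. If its only critical point is $(z,b)$, then the
fiber of $A_b\to A_a$ is $\mu_{z,b}\mathcal K$.}
\smallskip

At regular points everything is classical. By Corollary \ref{free}(ii), near a
point $(z,L)$ with $z$ regular, the sheaf $\cG$ is the direct sum of a constant
sheaf and of the constant sheaves $N$ on the sets $\{t\ge\rho_g\}$, where
$\rho_g(z)=L$. The same is true for $\cG(Q)$, with $g$ restricted to the coset
of $Q$. Restrict such a summand to a submanifold $Z\ni z$. Its $\mu_{z,L}$ is
then $(\RG_{\{\rho_g\ge L\}}N_Z)_z$. This is zero if $z$ is not a critical
point of $\rho_g|_Z$, and is $N[-\dim Z]$ at a nondegenerate maximum.

Singular points are handled by the next proposition. Call a submanifold
$Z\ni p$ \emph{admissible at $p$} if near $p$ it is $\Gamma_p$-invariant, and
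$\Gamma_p$ acts trivially on $T_pX/T_pZ$. For example, $X$ is admissible at
every point.

\begin{proposition}\label{key}
Let $p$ be singular, $G=\Gamma_p$, and let $N$ be an $H_p$-module. If $Z$ is
admissible at $p$, then no point $(p,L)$ is critical for the restriction of
$\cG$ to $Z/G\times\mathbb R$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. By \eqref{seq} it suffices to treat $\cG(Q)$, where
$Q$ is the layer of a coset $gG$. Put $\rho=\rho_g$, so that $L=\rho(p)$, and
put $N'=\Hom_{H_p}(Q,N)$. The elements of $N'$ are global sections of
$\cG(Q)$.

\smallskip
\emph{Step 1: small spheres.} Identify a neighborhood of $p$ in $Z$
equivariantly with a neighborhood of zero in $D\times E$. Here $G$ acts
trivially on $D$, and $E$ is the normal space to $X^G$, of dimension $m\ge2$.
Consider the spheres $S=S(q,r)=\{q\}\times\{|v|=r\}$, for small $q$ and small
$r>0$.

The function $\rho$ is smooth near $p$. An element of $G$ which fixes $d\rho_p$
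fixes the geodesic $[g^{-1}x,p]$, and so is trivial. Hence the linear form
$\ell=d\rho_p|_E$ has trivial stabilizer. As $(q,r)\to0$, the function
$r^{-1}(\rho(q,ru)-\rho(q,0))$ on the unit sphere tends to $\ell$ in the $C^2$
topology. So $\rho|_S$ has exactly two critical points, a nondegenerate minimum
$z_-$ and a nondegenerate maximum $z_+$. They lie close to the directions of
$-\ell$ and $\ell$, so both are regular.

Let $m_\pm(q,r)$ be the critical values, and put $m_\pm(q,0)=\rho(q,0)$. These
functions are continuous. The radial derivative of $\rho$ is negative at $z_-$
and positive at $z_+$. Thus $m_-$ is strictly decreasing in $r$, and $m_+$ is
strictly increasing.

\smallskip
\emph{Step 2: cohomology of the spheres.} Let $p'\in S$ be singular. Its
stabilizer is a proper subgroup of $G$. It acts trivially on the directions of
$D$, on the radial direction, and on the normal space to $Z$. So $S$ is
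admissible at $p'$. By induction, $\cG|_{S/G\times\mathbb R}$ has no critical
points over $p'$. By \eqref{seq} the same holds for $\bigoplus_Q\cG(Q)$, and
hence for our summand.

Therefore the only critical points of $\cG(Q)$ on $S/G\times\mathbb R$ are
$(z_-,m_-)$ and $(z_+,m_+)$. Put $A_t=\RG(S/G,\cG(Q)_t)$. Clearly $A_t=0$ for
$t<m_-$. The sheaf $\cG(Q)_{m_-}$ is supported at the image of $z_-$, with
stalk $\Hom_k(Q_{\le m_-}(z_-),N)$. By Corollary \ref{free}(ii) and Lemma
\ref{layer}, the space $Q_{\le m_-}(z_-)$ is a line spanned by a free generator
of $Q$. So $N'\to A_{m_-}$ is an isomorphism. By (M),
\begin{equation}\label{cap}
N'\to A_t\ \text{ is an isomorphism for }\ m_-\le t<m_+ .
\end{equation}
At $t=m_+$ the sheaf is all of $j_*\mathcal Hom(Q,N)$. By (M), the fiber of
$A_{m_+}\to A_{m_-}$ is $N[1-m]$, and the sections $N'$ split this map. Hence,
naturally in $N$,
\begin{equation}\label{sph}
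\RG(S/G,j_*\mathcal Hom(Q,N))\cong N'\oplus N[1-m].
\end{equation}

\smallskip
\emph{Step 3: cohomology of the discs.} Fix a small $\delta>0$, and let
$\Delta_q=\{q\}\times\{|v|\le\delta\}$. We claim that
\begin{equation}\label{disc}
N'\to\RG(\Delta_q/G,\cG(Q)_t)\ \text{ is an isomorphism for }\
t\ge m_-(q,\delta).
\end{equation}
To see this, push forward to $[0,\delta]$ by the radius.

If $t<\rho(q,0)$, let $r_0$ be defined by $m_-(q,r_0)=t$. By \eqref{cap} the
direct image is the constant sheaf $N'$ on $[r_0,\delta]$, extended by zero.
This gives the claim.

If $t\ge\rho(q,0)$, let $r_1$ be the largest $r\le\delta$ with
$m_+(q,r)\le t$. By \eqref{cap}, the cone of the map from the constant sheaf
$N'$ to the direct image is supported on $[0,r_1]$. So we may replace
$\Delta_q$ by the closed disc of radius $r_1$. On this disc $\cG(Q)_t$ is all
of $j_*\mathcal Hom(Q,N)$. That sheaf is constant along the open radii, so its
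cohomology on the disc is its stalk $N'$ at the center. This proves
\eqref{disc}.

\smallskip
\emph{Step 4.} We have $m_-(0,\delta)<L$. So we can choose a ball
$D'\subset D$ around $0$ and an interval $J$ around $L$ such that
$t>m_-(q,\delta)$ on $D'\times J$. Put
$K=(D'\times\{|v|\le\delta\})/G\times J$. By \eqref{disc} and proper base
change, the direct image of $\cG(Q)|_K$ on $D'\times J$ is the constant sheaf
$N'$. Hence the restriction map
$$
\RG(K,\cG(Q))\to\RG(K\cap\{t<L\},\cG(Q))
$$
is an isomorphism. The sets $K$ form a basis of neighborhoods of $(p,L)$, so
this point is not critical.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We begin with local duality. Let $U$ be a chart at $p$, $G=\Gamma_p$, and let
$\mathcal L$ be a local system on $U^\circ/G$. The singular set has dimension
at most $d-2$, and $U^\circ/G$ is oriented. So
\begin{equation}\label{top}
H^d_c(U/G,j_*\mathcal L)=H^d_c(U^\circ/G,\mathcal L)=H_0(U^\circ/G,\mathcal L).
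\end{equation}
This identification is compatible with inclusions of open sets.

\begin{lemma}\label{loc}
Let $Q$ be a free $H_p$-module of rank one, and $N$ any $H_p$-module. Then
$\RG_c(U/G,j_*\mathcal Hom(Q,N))\cong N[-d]$, naturally in $N$.
\end{lemma}

\begin{proof}
For regular $p$ this is clear. Otherwise we may take $Q$ to be a layer at $p$,
and use the notation of the previous proof with $Z=X$. The sheaf is constant
along $D$ and along the open radii of $E$. Its compactly supported cohomology
on $E/G$ is the fiber of the map from the stalk $N'$ to the cohomology of
$S/G$. By \eqref{sph} this is $N[-m]$. The factor $D$ shifts it by $d-m$.
\end{proof}

\emph{Proof of (i).} For $\mathcal L=\mathcal Hom(H_p,N)$, the right side of
\eqref{top} is $N\otimes_{H_p}H_p^*$. By Lemma \ref{loc} this functor of $N$ is
isomorphic to the forgetful functor. Evaluating on $N=H_p$ and using
naturality, we get $H_p^*\cong H_p$ as left modules. So $H_p$ is Frobenius.

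\smallskip
\emph{Proof of (ii).} Let $N$ be an $H$-module, and consider $\cG$ on
$Y\times\mathbb R$. It has no critical points over singular points, by
Proposition \ref{key}. The functions $\rho_g$ are smooth with nonzero
differential wherever they are positive. So there are no critical points with
$t>0$ at all. The sheaf $\cG_0$ is supported at the image of $x$, with stalk
$N$. By (M), the natural map
$$
N=\Hom_H(\cP,N)\to\RG(Y,\cG_t)
$$
is an isomorphism for all $t\ge0$.

We now let $t\to\infty$ through the integers. Let $U$ be a chart at $p$ of
radius less than $1$. Transport along the radii gives, for all $z\in U$ and all
$t$,
$$
\cP_{\le t}(z)\subset\cP_{\le t+1}(p)\subset\cP_{\le t+2}(z).
$$
So on $U/\Gamma_p$ the tower $\cG_t$ is interleaved with the tower
$j_*\mathcal Hom(\cP_{\le t}(p),N)$. The latter sheaves have cohomology
$\Hom_{H_p}(\cP_{\le t}(p),N)$ there, in degree zero. By Corollary
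\ref{free}(i) the transition maps are surjective, and the limit is
$\Hom_{H_p}(\cP,N)=\RG(U/\Gamma_p,\cF)$. Thus
$\cF\cong\mathrm R\!\varprojlim\cG_t$, and
$$
\RG(Y,\cF)\cong N.
$$

The sheaf $\cF$ is constant on open simplices. So its cohomology is computed by
the cellular cochain complex, with terms
$$
\bigoplus_{\dim\sigma=i}\Hom_{H_\sigma}(\cP,N)=\Hom_H(C_i,N).
$$
We have shown that $\Hom_H(-,N)$ takes the augmented complex in (ii) to an
exact complex. Taking for $N$ an injective cogenerator proves (ii).

\smallskip
\emph{Proof of (iii).} By Corollary \ref{free}(i), $H^e$ is free over
$H_\sigma^e$. By (i) the algebra $H_\sigma^e$ is self-injective. Hence
$$
\Ext^i_{H^e}(C_\sigma,H^e)=\Ext^i_{H^e_\sigma}(H_\sigma,H^e)=0\quad
\text{for }i>0.
$$
So by (ii) the groups $\Ext^i_{H^e}(H,H^e)$ are computed by the complex
$\Hom_{H^e}(C_\bullet,H^e)$. Exchanging the two tensor factors of $H^e$
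identifies $\Hom_{H^e}(C_\sigma,H^e)$, as a bimodule, with the space of
sections of $\cE$ over $\St\sigma\cap Y^\circ$. Therefore
$$
\mathrm R\Hom_{H^e}(H,H^e)\cong\RG(Y,j_*\cE).
$$

Near $p$, the local system $\cE$ is a direct sum of copies of
$H_p\otimes H_p\cong\mathcal Hom(H_p^*,H_p)$, and $H_p^*$ is free of rank one
by (i). So Lemma \ref{loc} and \eqref{top} give
$$
\RG_c(\St\sigma,j_*\cE)\cong C_\sigma[-d].
$$
These isomorphisms respect the bimodule structures and the inclusions of stars.
The open stars of the vertices cover the compact space $Y$, and their nonempty
intersections are the sets $\St\sigma$. The Mayer--Vietoris spectral sequence
with compact supports for this cover thus has a single row, which is
$C_\bullet$. We obtain
$$
H^i(Y,j_*\cE)\cong H_{d-i}(C_\bullet),
$$
and (iii) follows from (ii). This completes the proof of Theorem \ref{main}.
\qed

\subsection{Homological properties of $H$}
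An algebra $A$ is \emph{Calabi--Yau of dimension $d$} if it has a finite
resolution by finitely generated projective bimodules, and
$\mathrm R\Hom_{A^e}(A,A^e)\cong A[-d]$, see \cite{G}.

\begin{corollary}\label{cy}
Let the parameter be flat.

(i) $H$ has injective dimension at most $d$ over itself, on both sides. An
$H$-module has finite projective dimension if and only if it is projective over
every $H_p$, and then this dimension is at most $d$.

(ii) If all $H_p$ are split semisimple, then $H$ is Calabi--Yau of dimension
$d$, and its global dimension is at most $d$. For finite dimensional modules
$N_1,N_2$ we have
\begin{gather*}
\Ext^i_H(N_1,N_2)\cong\Ext^{d-i}_H(N_2,N_1)^*,\\
\sum_i(-1)^i\dim\Ext^i_H(N_1,N_2)=
\sum_\sigma(-1)^{\dim\sigma}\dim\Hom_{H_\sigma}(N_1,N_2).
\end{gather*}
\end{corollary}

\begin{proof}
The terms of the complex in Theorem \ref{main}(ii) are free as one-sided
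modules. So every module $N$ has a resolution of length $d$ by sums of the
modules $N\otimes_{H_\sigma}H$. We have
$\Ext^*_H(N\otimes_{H_\sigma}H,-)=\Ext^*_{H_\sigma}(N,-)$. Part (i) now follows
because $H$ is free over the self-injective algebras $H_p$, over which a module
of finite projective dimension is projective.

In (ii) the bimodules $C_\sigma$ are finitely generated and projective, so $H$
is Calabi--Yau. The first formula is then Van den Bergh duality \cite{V} with
coefficients in $\Hom_k(N_1,N_2)$. The second is read off from the resolution.
\end{proof}

\begin{corollary}
Let $Y$ be a complex orbifold of complex dimension $n$, let $k=\mathbb C$, and
let all $H_p$ be semisimple. For finite dimensional modules $N_1,N_2$,
$$
\Ext^i_H(N_1,N_2)\cong IH^i(Y,\mathcal Hom(N_1,N_2)).
$$
If $Y$ is projective and $N_1,N_2$ are semisimple, then the $i$-th power of an
ample class gives an isomorphism
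$\Ext^{n-i}_H(N_1,N_2)\cong\Ext_H^{n+i}(N_1,N_2)$.
\end{corollary}

\begin{proof}
Put $\mathcal L=\mathcal Hom(N_1,N_2)$. The resolution of $N_1$ identifies the
Ext groups with $H^*(Y,j_*\mathcal L)$. The stalks of $j_*\mathcal L$ lie in
degree $0$. Its costalks lie in degree $2n$ by Lemma \ref{loc}, since $N_1$ is
projective over each $H_p$. So $j_*\mathcal L[n]$ is the intersection complex
of $\mathcal L$. If $N_1,N_2$ are semisimple, then so is $\mathcal L$, by
Chevalley's theorem on tensor products. The last statement is then Mochizuki's
hard Lefschetz theorem for semisimple perverse sheaves on projective varieties
\cite{M}.
\end{proof}

\subsection{Double affine Hecke algebras and deformed Coxeter group algebras}
We finish with three families of examples over $\mathbb C$.

First, let $W$ be the Weyl group of an irreducible root system of rank $n$,
acting on $X=\mathbb C^n$. Let $\Gamma=W\ltimes(Q_1\oplus{\rm i}Q_2)$, where
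each $Q_i$ is the root or the coroot lattice. The Hecke algebras of these
groups include Cherednik's double affine Hecke algebras in their nonextended
form, with $q$ absorbed into the eigenvalues of the meridians (see
\cite[Section 3]{E1}, \cite[Example 7.1]{HKTY2}). Each $H_p$ is a crossed
product with a finite group of the Iwahori--Hecke algebra of the reflection
subgroup of $\Gamma_p$. So it is semisimple whenever that algebra is.

Second, let $X$ be the $n$-th power of the Euclidean or hyperbolic plane, and
let $\Gamma=S_n\ltimes\Gamma_1^n$, where $\Gamma_1$ is a cocompact polygonal
rotation group. Then $H$ is the generalized double affine Hecke algebra
$H_n(u,t)$ of \cite{EGO}. The $H_p$ are tensor products of Hecke algebras of
type $A$ and Ariki--Koike algebras, whose semisimplicity is decided by Ariki's
criterion \cite{A}.

The third family consists of the algebras $A_+(M)$ of Section \ref{which}.
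Corollary \ref{cy} gives the following.

\begin{theorem}
(i) The double affine Hecke algebra of a root system of rank $n$ is Calabi--Yau
of dimension $2n$ for every $q$, provided that its local Iwahori--Hecke
algebras are semisimple. For equal parameters this holds whenever $t$ is not a
root of unity.

(ii) For any star-shaped graph which is not a finite Dynkin diagram, $H_n(u,t)$
is Calabi--Yau of dimension $2n$, provided that
$1+t^2+\dots+t^{2(i-1)}\ne0$ for $1\le i\le n$, and
$u_{li}\ne t^{2a}u_{li'}$ for every leg $l$, all $i\ne i'$ and all $|a|<n$.

(iii) Let $M$ be the Coxeter matrix of a compact Euclidean or hyperbolic
polytope of dimension $d\ge2$. Then $A_+(M)$ is Calabi--Yau of dimension $d$ at
every point of the flatness locus where the algebras $A_+(M')$ of the finite
parabolic subgroups are semisimple.

Without the semisimplicity conditions, all these algebras still satisfy Theorem
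\ref{main} and Corollary \ref{cy}(i).
\end{theorem}

{\bf Remark.} Suppose that $H$ is a prime algebra over $\mathbb C$, finite over
its center, with flat parameter and semisimple $H_p$. Its simple modules are
finite dimensional, so by Corollary \ref{cy}(ii) they all have projective
dimension $d$. By the theorem of Stafford and Van den Bergh on homologically
homogeneous algebras \cite{SV}, the center of $H$ then has rational
singularities. The same argument applies to prime crossed products of a
Calabi--Yau algebra $H$ with a finite group which are finite over their center.
In particular it applies to double affine Hecke algebras of all types at $q=1$
with semisimple local algebras. Their centers were shown to be normal and
Cohen--Macaulay in \cite[Theorem 5.1]{O}.

\end{document}
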